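\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\uu}{\mathsf u}
\newcommand{\dd}{\mathsf d}

\begin{document}
\title{Stack-Sorting, Pushdown Stores, and Subexponential Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of permutations of length $n$ sorted by $t$ passes of West's stack-sorting map can be computed in time $2^{O(\sqrt n\log n)}$ when $t=4$ or $t=5$. To our knowledge, these are the first subexponential algorithms for any $t\geq 4$. They come from a description of $t$-stack-sortable permutations that can be checked with $\lfloor t/2\rfloor$ pushdown stores. We also classify, for every $t$, the problem of counting the $t$-stack-sortable permutations whose sequence of stack moves is accepted by a given finite automaton. This problem is solvable in polynomial time for $t\leq 3$ and is $\#\mathrm P$-complete for $t\geq 4$. Under the exponential time hypothesis, the exponent in its optimal running time is $\sqrt n$ for $t=4,5$ and $n$ for $t\geq 6$, up to logarithmic factors.
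\end{abstract}

\maketitle

\section{Introduction}

In 1990, West \cite{West} introduced the \emph{stack-sorting map} $s$ and the problem of counting the permutations that it sorts in $t$ passes. The map reads a permutation from left to right with the help of one stack. If the stack is empty or its top entry exceeds the next input entry, the input entry is pushed. Otherwise, and also once the input is exhausted, the top entry is popped to the output. For instance, $s(25143)=21345$. A permutation $\sigma\in S_n$ is \emph{$t$-stack-sortable} if $s^t(\sigma)=12\cdots n$, and $W_t(n)$ denotes the number of such permutations. The first two cases have product formulas:
\[
W_1(n)=\frac{1}{n+1}\binom{2n}{n},\qquad W_2(n)=\frac{2}{(n+1)(2n+1)}\binom{3n}{n}.
\]
The first is due to Knuth \cite{Knuth}. The second was conjectured by West and proved by Zeilberger \cite{Zeilberger}.

No such formula is known for $t\geq 3$, so one asks for an efficient way to compute $W_t(n)$. Defant \cite{DefantCounting} found a polynomial-time recurrence for $W_3(n)$, which also keeps track of descents and peaks. Defant, Elvey Price, and Guttmann \cite{DEG} then computed $1000$ terms of this sequence. In 2026, Zhang \cite{Zhang} gave, for each fixed $t$, a polynomial-time algorithm counting the $t$-stack-sortable permutations that end in their least entry. He records the polynomial-time computation of $W_t(n)$ as open for $t\geq4$. As far as we know, all existing methods for computing $W_4(n)$ take exponential time.

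Much of this subject rests on the study of the \emph{fertility} $|s^{-1}(\pi)|$ of a permutation $\pi$. Bousquet-M\'elou \cite{Bousquet} determined when it is positive, and Defant \cite{DefantPostorder} computed it using valid hook configurations. Defant, Engen, and Miller \cite{DEM} related those objects to set partitions and cumulants, hoping that a better grasp of their structure would open up further questions about $s$. These tools undo a single pass. We work with a description of one pass that can be iterated.

Our main algorithmic result is that
\[
W_4(n)\text{ and }W_5(n)\text{ can be computed in time }2^{O(\sqrt n\log n)}.
\]
The reason is that $t$ passes of $s$ can be verified with $\lfloor t/2\rfloor$ pushdown stores and a few counters. One store gives a polynomial-time algorithm, so we obtain a short new proof that $W_3(n)$ is computable in polynomial time. Two stores give planar computation graphs, which have small separators.

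We also explain why the polynomial-time methods stop at $t=3$. The moves made while sorting a permutation form its \emph{stack word}. Let $W_t(n;\A)$ count the $t$-stack-sortable permutations in $S_n$ whose stack words are accepted by a deterministic finite automaton $\A$. The usual refinements, such as those by descents, peaks, or descent set, all have this form. For automata with polynomially many states, we obtain the following classification of the time needed to compute $W_t(n;\A)$. The last column assumes the exponential time hypothesis.
\[
\begin{array}{c|c|c|c}
 &\text{complexity}&\text{sufficient time}&\text{insufficient time}\\ \hline
t\leq 3&\text{polynomial}&n^{O(1)}&\\
t=4,5&\#\mathrm P\text{-complete}&2^{O(\sqrt n\log n)}&2^{o(\sqrt n)}\\
t\geq 6&\#\mathrm P\text{-complete}&2^{O(n)}&2^{o(n/\log n)}
\end{array}
\]
For each $t\geq 4$ there is even one fixed automaton $\A$ such that $W_t(n;\A)$ cannot be computed in time polynomial in $n$ unless $\mathrm{EXP}=\mathrm{NEXP}$.

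We do not decide whether the unrestricted number $W_4(n)$ can be computed in polynomial time. Our lower bounds show that, under these standard hypotheses, no method that tolerates finite-state restrictions can do so. Our algorithms are theoretical, and we have not used them to compute new terms.

In Section 2, we describe preimages under $s^t$ as chains of Dyck words. In Section 3, we use these chains to characterize stack words. Section 4 counts the runs of a machine with two pushdown stores, and Section 5 deduces the algorithms. The lower bounds are proved in Section 6, and Section 7 lists some open problems. Throughout, $t$ is fixed and $[n]=\{1,\ldots,n\}$.

\section{Dyck Words and Decreasing Plane Trees}

Write $\uu$ for a push and $\dd$ for a pop. The operations performed in computing $s(\sigma)$ form a Dyck word $D(\sigma)$. If $\sigma=LmR$, where $m$ is the largest entry, then $D(\sigma)=D(L)\,\uu\,D(R)\,\dd$.

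Every nonempty Dyck word factors uniquely as $D=D'\uu D''\dd$, where $D'$ and $D''$ are Dyck words. Let $T(D)$ be the binary plane tree whose root has left subtree $T(D')$ and right subtree $T(D'')$. We think of the vertices as the objects that $D$ pushes and pops. They are pushed in in-order and popped in postorder. By induction, $D=D(\sigma)$ if and only if labeling $T(D)$ with $\sigma$ in in-order gives a decreasing tree. This recovers the standard bijection between $s^{-1}(\tau)$ and the decreasing binary plane trees with postorder reading $\tau$ \cite{Bousquet}.

Let $\eta_D(v)$ be the height of the stack just after $D$ pops $v$. The factorization gives two facts.
\begin{enumerate}[(T1)]
\item The pop of a left child is immediately followed by the push of its parent. The pop of a right child is immediately followed by the pop of its parent. Every pop but the last is of one of these two kinds.
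\item The descendants of $p$ form a block immediately preceding $p$ in postorder, and each descendant $v$ satisfies $\eta_D(v)\geq\eta_D(p)$.
\end{enumerate}
Here and below, a vertex is not its own descendant.

Now let $D$ and $E$ be Dyck words of the same length. We feed the output of $D$ to $E$, identifying the $i^\text{th}$ object popped by $D$ with the $i^\text{th}$ object pushed by $E$. Let $g_E(v)$ be the height of the stack just after $E$ pushes $v$.

\begin{definition}
Write $D\to E$ if $\eta_D(v)<\eta_D(p)$ whenever $E$ pushes $p$ directly on top of $v$.
\end{definition}

\begin{lemma}\label{lem:arrow}
Let $E=D(\tau)$, and label $T(D)$ with $\tau$ in postorder. The following are equivalent.
\begin{enumerate}[(a)]
\item The labeled tree is decreasing.
\item Whenever $E$ pushes a vertex $p$, no descendant of $p$ is in its stack.
\item We have $D\to E$.
\item We have $g_E(p)\leq g_E(v)$ whenever $v$ is a child of $p$ in $T(D)$.
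\end{enumerate}
\end{lemma}

\begin{proof}
The entries beneath $p$ in the stack are larger than $p$, so (a) implies (b). Suppose that some descendant of $p$ is larger than $p$. By (T2), the largest descendant is followed in $\tau$ by no larger entry up to and including $p$. It is therefore still in the stack when $p$ is pushed. Hence, (b) implies (a).

If (c) holds, then $\eta_D$ strictly increases from the bottom of the stack of $E$ to the top, and (b) follows from (T2). Conversely, assume (b), and suppose that $E$ pushes $p$ directly on top of $v$. The parent $q$ of $v$ comes after $p$ in $\tau$, since otherwise $v$ would have been in the stack when $q$ was pushed. In particular, $q$ does not immediately follow $v$ in postorder, so $v$ is a left child. By (T1), $D$ pushes $q$ to height $\eta_D(v)+1$ right after popping $v$. Since $q$ is still there after $p$ is popped, $\eta_D(p)\geq\eta_D(v)+1$. This proves (c).

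If (d) holds, then $g_E(p)\leq g_E(v)$ for every descendant $v$ of $p$, so no descendant can lie beneath $p$. Conversely, if (b) holds, then the entries beneath $p$ precede the whole block of descendants of $p$. They were thus already in the stack when any child $v$ of $p$ was pushed, which gives $g_E(v)\geq g_E(p)$.
\end{proof}

Every Dyck word has the form $D(\tau)$, so (c) and (d) are equivalent for all $D$ and $E$. Condition (b) compares two systems of nested intervals, much as the Tamari order does. What matters for us is that it has two different numerical tests. Test (c) needs the matching of pushes with pops in $E$ but only the heights in $D$. Test (d) needs the matching in $D$ but only the heights in $E$.

\begin{corollary}\label{cor:chains}
For $\pi\in S_n$, the map $\sigma\mapsto(D(\sigma),D(s(\sigma)),\ldots,D(s^{t-1}(\sigma)))$ is a bijection from $s^{-t}(\pi)$ to the set of tuples $(D_1,\ldots,D_t)$ of Dyck words of length $2n$ such that
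\[
D_1\to D_2\to\cdots\to D_t\to D(\pi).
\]
If $\pi=12\cdots n$, then the last condition always holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:arrow}, the map $\sigma\mapsto D(\sigma)$ is a bijection from $s^{-1}(\tau)$ to the set of words $D$ with $D\to D(\tau)$. Apply this $t$ times. The word $D(12\cdots n)=(\uu\dd)^n$ never pushes one entry on top of another.
\end{proof}

This is in the spirit of Bousquet-M\'elou's result \cite{Bousquet} that fertility depends only on the shape of a canonical tree.

\begin{example}
We have $D(213)=\uu\uu\dd\dd\uu\dd$, so $D\to D(213)$ means that the first pop of $D$ ends at a smaller height than the second. The only such word is $\uu\dd\uu\uu\dd\dd=D(231)$. Thus, $213$ is uniquely sorted in the sense of \cite{DEM}.
\end{example}

\section{Stack Words}

The $t$ passes can be carried out simultaneously by $t$ stacks in series \cite{West,Bona}. Regard the input as stack $0$, with the next entry on top. For $j\in[t]$, \emph{move $j$} carries the top of stack $j-1$ to stack $j$. It is \emph{legal} if stack $j-1$ is nonempty and stack $j$ is either empty or has a larger top entry. Move $t+1$ carries the top of stack $t$ to the output and is legal whenever stack $t$ is nonempty. The \emph{sorter} always makes the legal move with the smallest index. It cannot get stuck, because the top of the last nonempty stack can move. The sequence of moves made on input $\sigma$ is the \emph{stack word} of $\sigma$.

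\begin{lemma}\label{lem:sorter}
Start the sorter in any position in which each of the stacks $1,\ldots,t$ increases from top to bottom. An entry leaves stack $j\in[t]$ only if nothing more will arrive there or the next entry to arrive is larger. Moreover, move $j$ is never immediately followed by a move with index less than $j-1$.
\end{lemma}

\begin{proof}
Suppose move $j+1$ is made, so that moves $1,\ldots,j$ are illegal. If stack $j-1$ is empty, then so are stacks $j-2,\ldots,0$ in turn, and nothing more will arrive. Otherwise, the top entry $y$ of stack $j-1$ exceeds the top of stack $j$. Moves $1,\ldots,j-1$ stay illegal until stack $j-1$ changes, so $y$ is the next entry to arrive at stack $j$. For the last claim, move $j$ does not change stacks $0,\ldots,j-2$, so moves $1,\ldots,j-2$ remain illegal.
\end{proof}

For a word $w$ over $[t+1]$, let $w^{(j)}$ be its restriction to the letters $j$ and $j+1$, read as $\uu$ and $\dd$. By the lemma, on input $\sigma$ stack $j$ applies $s$ to $s^{j-1}(\sigma)$. The stack word $w$ of $\sigma$ therefore satisfies $w^{(j)}=D(s^{j-1}(\sigma))$. For example, when $t=2$, the stack word of $231$ is $121123323$. B\'ona \cite{Bona} found necessary conditions on stack words for $t=3$, including condition (ii) below. The next result gives conditions that are also sufficient.

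\begin{proposition}\label{prop:words}
Taking stack words is a bijection from the $t$-stack-sortable permutations in $S_n$ to the words $w$ over $[t+1]$ such that
\begin{enumerate}[(i)]
\item $w^{(j)}$ is a Dyck word of length $2n$ for every $j\in[t]$;
\item $w_{i+1}\geq w_i-1$ for every $i$;
\item $w^{(1)}\to w^{(2)}\to\cdots\to w^{(t)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:chains} and Lemma~\ref{lem:sorter}, it suffices to show that a word satisfying (ii) is determined by its restrictions. Suppose $w$ and $w'$ satisfy (ii), have the same restrictions, and first differ at a position where $w$ has $a$ and $w'$ has $b>a$. From this position on, the first letter of $w$ in $\{a,a+1\}$ is $a$. By (ii), $w'$ cannot get from $b$ to $a$ without passing through $a+1$. The restrictions to $\{a,a+1\}$ then differ, which is a contradiction.
\end{proof}

From now on, an \emph{automaton} is a deterministic finite automaton, and $|\A|$ is its number of states. The descents and peaks of $s^{j-1}(\sigma)$ correspond to the factors $\uu\uu$ and $\dd\uu\uu$ of $w^{(j)}$. Their numbers or positions can thus be prescribed by an automaton with $n^{O(1)}$ states.

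\section{Machines with Two Stores}

A \emph{two-store machine} has two pushdown stores, a finite set of states, and a finite set of transitions. One state is initial, and some states are accepting. A transition leads from one state to another and performs at most one operation, which pushes a specified symbol onto one store or pops a specified symbol from it. A \emph{run} is a sequence of transitions that can be executed from the initial state with empty stores and that ends in an accepting state with empty stores. The \emph{size} of the machine is its total number of states and transitions.

\begin{theorem}\label{thm:two}
The runs of length $N$ of a two-store machine of size $M$ can be counted in time $(MN)^{O(\sqrt N)}$. If only one store is used, they can be counted in time $(MN)^{O(1)}$.
\end{theorem}

The second statement is standard. For states $p,q$ and $\ell\leq N$, count the sequences of $\ell$ transitions from $p$ to $q$ that begin and end with an empty store. A nonempty sequence starts either with a transition that ignores the store or with a push whose matching pop splits the remainder into two shorter sequences of the same kind. This gives a polynomial-time recurrence.

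With two stores, a run is a planar graph and has small separators \cite{LT}. The difficulty is that it may have many of them, while we must count it once. We follow the strategy that Marx and Miltzow \cite{MM} used for triangulations of point sets. It combines a cut between breadth-first layers, as in \cite{Baker}, with canonical shortest paths, as in \cite{ABCR}. We give the full argument for our setting, assuming $N\geq4$.

Place the times $1,\ldots,N$ around a circle. Let $e_i$ be the arc joining $i$ to $i+1$, and let $e_0$ join $N$ to $1$. Given a run, join each push to its matching pop by a chord, drawn inside the circle for the first store and outside for the second. We obtain a connected, bridgeless plane multigraph $G$ with maximum degree at most $3$.

Each store has a \emph{base face} bordering $e_0$, and we name these two faces $-1$ and $0$. Each push creates one further face, which we name by the time of the push. The \emph{current face} of a store is the face created by its top symbol, or its base face if it is empty. The arc $e_i$ separates the two faces that are current after step $i$. The chord of a push separates the new face from the face that it covers.

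Call the base face of the first store the \emph{root}. The \emph{level} of a face is its distance from the root in the dual graph $G^*$. Order the edges chronologically, placing each chord at the time of its push. The \emph{parent edge} of a face other than the root is the first edge separating it from a face of smaller level. In particular, the other base face has level $1$ and parent edge $e_0$.

The machine can find these data as it runs. We annotate its state with the time and, for each current face, with its name, its level, and whether its parent edge has been met. The rules are as follows.
\begin{itemize}
\item At a push, guess a level in $[N+1]$ for the new face, and meet the chord. Then save the record of the covered face along with the pushed symbol. At the matching pop, restore that record.
\item After step $i<N$, meet the arc $e_i$.
\item On meeting an edge, check that the levels of its sides differ by at most $1$. If they differ and the side with larger level has no parent edge yet, declare this to be its parent edge.
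\item Do not pop a face that has no parent edge.
\end{itemize}
The guessed levels vanish only at the root and change by at most $1$ across an edge, and every other face has a neighbor of smaller level. These properties force them to be the true levels. Hence, each run has exactly one annotation.

We give each edge a \emph{color} that records its endpoints, its kind (arc or chord of a given store), the names and levels of its sides, and the face, if any, of which it is the parent edge. The color of $e_i$ for $i\geq1$ also records the annotated state after this arc is met. The color of a chord also records the annotated symbol that was pushed. The color of $e_0$ is the same in every run.

A \emph{tile} at $i$ consists of a transition and the two or three colored edges at $i$, subject to the rules for step $i$. In a tile for a pop, the other endpoint of the chord must be the name of the face being popped. Tiles at $1$ and $N$ also enforce the initial and final conditions, including that both base faces are current at the end. All tiles can be listed in time $(MN)^{O(1)}$. A \emph{piece} is a set of tiles at distinct vertices such that, whenever one of them has an edge ending at the vertex of another, the other has the same colored edge.

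\begin{lemma}\label{lem:tiles}
Runs of length $N$ are in bijection with pieces that have a tile at every vertex.
\end{lemma}

\begin{proof}
An annotated run clearly gives such a piece. Conversely, in such a piece the arcs force successive annotated states to agree. The chord at a pop leads to the push that created the current face, and it restores exactly what that push saved. By induction on time, each pop removes the top symbol of its store. Both stores are empty at the end, so the tiles describe an annotated run, and this run determines the tiles.
\end{proof}

Let $K=\lceil\sqrt N\rceil$. For $0\leq r<K$, an edge has \emph{class $r$} if its two sides have the same level and this level is congruent to $r$ modulo $K$. Let $C_r$ be the set of edges of class $r$.

Fix $r$, and write $C=C_r$. A \emph{cluster} is a maximal set of faces connected in $G^*$ by edges of $C$. All faces in a cluster have the same level, so the root forms a cluster by itself. From every other cluster, select the face with the smallest name. Let $Q$ be the set of parent edges of the selected faces, and let $F$ be the set of edges in neither $C$ nor $Q$.

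\begin{lemma}\label{lem:forest}
The set $F$ is a spanning forest of $G-C$ with the same components as $G-C$. Let $X$ be the vertex set of a tree of $F$, or of one of the two parts into which an edge of $F$ cuts its tree. At most $|C|+2K+1$ edges of $G$ leave $X$.
\end{lemma}

\begin{proof}
The clusters are the vertices of the contraction $G^*/C$, which is dual to $G-C$. Each cluster other than the root has exactly one edge of $Q$ leading to a smaller level, so $Q$ is a spanning tree of $G^*/C$. By planar duality, $F$ is a maximal spanning forest of $G-C$. This proves the first claim, and it shows that only edges of $C$ leave a whole tree.

Suppose $X$ is cut off by $e\in F$. Again by duality, the edges of $G-C$ that leave $X$ are the edges of the cycle that $e$ forms with $Q$ in $G^*/C$. This cycle consists of $e$ and two paths along which the level strictly decreases. All of its edges belong to one component of $G-C$.

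For a vertex $v$, let $\lambda(v)$ be the smallest level of a face at $v$. Since $v$ has degree at most $3$, the faces at $v$ are pairwise adjacent, so their levels are $\lambda(v)$ or $\lambda(v)+1$. If $vv'$ is an edge with $\lambda(v)<\lambda(v')$, then both of its sides have level $\lambda(v')=\lambda(v)+1$. Such an edge lies in $C$ whenever $\lambda(v')\equiv r\pmod K$. Thus, $\lambda$ takes at most $K$ consecutive values on a component of $G-C$, and the faces bordering that component have at most $K+1$ consecutive levels. Each of our two paths therefore has at most $K$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The sets $C_0,\ldots,C_{K-1}$ are disjoint, and $G$ has at most $3N/2$ edges. Hence, one of them has at most $2K$ edges. Give a run the weight $z_0^{|C_0|}\cdots z_{K-1}^{|C_{K-1}|}$. This is a product of weights of tiles if we charge each edge to its smaller endpoint.

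For every $r$ and every set $C$ of at most $2K$ colored edges of class $r$, we will compute the total weight of the runs with $C_r=C$. We then add, over all $r$ and $C$, the coefficients of the monomials in which each of $z_0,\ldots,z_{r-1}$ has exponent greater than $2K$. This counts each run once, at the least $r$ for which $|C_r|\leq 2K$. There are $(MN)^{O(K)}$ choices of $r$ and $C$.

Fix $r$ and $C$. Discard each tile that has an edge of class $r$ outside $C$ or that omits an edge of $C$ ending at its vertex. The runs built from the remaining tiles are those with $C_r=C$. The colors in $C$ determine the clusters, so we can tell from the color of an edge whether it belongs to $F$.

The \emph{boundary} of a piece is the set of colored edges leaving its vertex set. Its \emph{type} consists of its vertex set and its boundary. The types of disjoint pieces determine whether their union is a piece and, if so, the type of the union. Call a piece \emph{narrow} if its boundary has at most $4K+1$ edges. The arcs in the boundary determine the vertex set up to complementation, so there are $(MN)^{O(K)}$ narrow types.

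A \emph{branch} is a piece with a distinguished root vertex that has two properties. First, the edges of $F$ inside it form a tree on its vertex set. Second, each vertex together with its descendants in this tree forms a narrow piece. Removing the root $v$ from a branch leaves at most three branches, rooted at the neighbors of $v$ in the tree. Conversely, a tile at $v$ and at most three disjoint branches avoiding $v$ form a branch in this way precisely when their union is a narrow piece and the only edges of $F$ between these parts are one edge from $v$ to each root. These conditions depend only on the tile, the types, and the roots. We can therefore compute the total weight of the branches of each type and root, in order of increasing size.

By Lemma~\ref{lem:forest}, each tree of $F$ in a run, rooted at its smallest vertex, is a branch whose boundary lies in $C$. Since $C$ and $F$ are disjoint, this is the only partition of the run into branches of that kind. We assemble the run by repeatedly adding the branch that contains the smallest uncovered vertex. Every partial union has its boundary in $C$, so this is again a recurrence on narrow types. By Lemma~\ref{lem:tiles}, it yields the desired total weight.

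All polynomials involved have $N^{O(K)}$ terms, with coefficients of polynomial bit length. The total time is $(MN)^{O(K)}$.
\end{proof}

\section{The Main Algorithm}

Of any two consecutive stacks, one has an even index. The two tests in Lemma~\ref{lem:arrow} let us check both of the relations involving an even stack from that stack alone. We then need to know nothing about the odd stacks except their heights.

\begin{proposition}\label{prop:machine}
Given $n$ and $\A$, one can construct in polynomial time a machine with $\lfloor t/2\rfloor$ pushdown stores and size $|\A|\,n^{O(1)}$ that has exactly $W_t(n;\A)$ runs of length $(t+1)n$.
\end{proposition}

\begin{proof}
The machine generates a word $w$, one letter per transition. Its state holds the state of $\A$, the previous letter, and the heights $h_1,\ldots,h_t\in\{0,\ldots,n\}$ of the stacks. It accepts only if $\A$ accepts and all heights are $0$. These data enforce conditions (i) and (ii) of Proposition~\ref{prop:words}.

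For each even $j\leq t$, there is a store, and the state holds two registers $a_j$ and $b_j$. Initially, $a_j=-1$ and $b_j=\infty$. After updating the heights for a new letter, the machine acts as follows.
\begin{itemize}
\item On the letter $j$, it checks that $h_{j-1}>a_j$ and pushes the pair $(a_j,b_j)$. It then sets $a_j=h_{j-1}$ and $b_j=\infty$.
\item On the letter $j+1$, it pops a pair $(a,b)$ and sets $a_j=a$. If $j<t$, it also checks that $h_{j+1}\leq\min(b,b_j)$ and then sets $b_j=h_{j+1}$.
\end{itemize}
Each letter causes at most one operation on the stores.

The register $a_j$ holds the value of $\eta_{w^{(j-1)}}$ at the top entry of stack $j$, or $-1$ if that stack is empty. Thus, the first check is exactly the condition $w^{(j-1)}\to w^{(j)}$. Now let $j<t$. If the latest operation on stack $j$ was a pop, then $b_j$ holds the value of $g_{w^{(j+1)}}$ at the popped entry, and otherwise $b_j=\infty$. By (T1), when an entry $p$ leaves stack $j$, the numbers $b$ and $b_j$ are the values of $g_{w^{(j+1)}}$ at its left and right children, with $\infty$ for a missing child. The second check is therefore condition (d) of Lemma~\ref{lem:arrow}, which is equivalent to $w^{(j)}\to w^{(j+1)}$.

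Together, these checks give condition (iii). A word determines at most one run, so the result follows from Proposition~\ref{prop:words}.
\end{proof}

\begin{theorem}\label{thm:upper}
The number $W_t(n;\A)$ can be computed in time
\[
(n|\A|)^{O(1)}\ \text{ if }t\leq3,\qquad (n|\A|)^{O(\sqrt n)}\ \text{ if }t\in\{4,5\},\qquad 2^{O(n)}|\A|^{O(1)}\ \text{ if }t\geq6.
\]
In particular, $W_4(n)$ and $W_5(n)$ can be computed in time $2^{O(\sqrt n\log n)}$.
\end{theorem}

\begin{proof}
For $t\leq5$, combine Proposition~\ref{prop:machine} with Theorem~\ref{thm:two}. For $t\geq 6$, test all $(t+1)^{(t+1)n}$ words. For the last statement, take the one-state automaton that accepts everything.
\end{proof}

The same algorithms compute fertilities under iterates of $s$.

\begin{corollary}\label{cor:fertility}
Given $\pi\in S_n$, one can compute $|s^{-2}(\pi)|$ in polynomial time. One can compute $|s^{-3}(\pi)|$ and $|s^{-4}(\pi)|$ in time $2^{O(\sqrt n\log n)}$.
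\end{corollary}

\begin{proof}
An automaton $\A$ with $O(n)$ states can check that $w^{(t+1)}=D(\pi)$. By Corollary~\ref{cor:chains} and Proposition~\ref{prop:words}, we then have $|s^{-t}(\pi)|=W_{t+1}(n;\A)$.
\end{proof}

\section{Lower Bounds}

We now show that $2k$ stacks can simulate $k$ reading heads moving along one word. The first step is a family of permutations built from increasing rows. The underlying arrays are of the kind that Zhang \cite{Zhang} calls stack-sorting tableaux.

Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be a sequence of elements of $[t]$. Its \emph{cells} are the pairs $(i,c)$ with $1\leq c\leq\alpha_i$, where $i$ is the \emph{row} and $c$ is the \emph{column}. A word $P=P_1\cdots P_m$ over $[t]$ \emph{matches} $\alpha$ if, for each $c$, it has as many letters $c$ as there are cells in column $c$. In that case, we assign the occurrences of $c$, from left to right, to the cells of column $c$, in order of increasing row. We say $P$ is \emph{compatible} with $\alpha$ if it matches $\alpha$ and, for each cell $(i,c+1)$, the letter assigned to $(i,c+1)$ precedes the letter assigned to $(i,c)$.

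We need three kinds of words of moves. For $\ell\in[t]$, put
\[
\rho_\ell=(1)(2\,1)(3\,2\,1)\cdots(\ell\cdots2\,1).
\]
These moves take $\ell$ entries from the input and leave the $c^\text{th}$ one from the end on top of stack $c$. Next, consider the position in which each stack $c$ holds the single entry $t+1-c$. Let $\varphi$ be the word of moves that the sorter makes from this position with no input. For $a\in[t]$, add the entry $t+1$ at the bottom of stack $a$, and supply the input $t+2,\ldots,2t+1$. Let $\kappa_a$ be the word of moves that the sorter makes up to and including its last move $1$.

The following observation describes how the sorter reads an increasing sequence.
\begin{quote}
$(*)$ Let $i<t$ and $x_1<\cdots<x_{i+1}$. Suppose $x_i,\ldots,x_1$ are on top of stacks $1,\ldots,i$, and $x_{i+1}$ is next in the input. Moves $1,\ldots,i$ are illegal, so the sorter first removes from stack $i+1$ every entry smaller than $x_1$. If each $x_h$ with $h\geq2$ is smaller than everything beneath $x_{h-1}$, the sorter then makes the moves $i+1,i,\ldots,1$.
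\end{quote}
Applying $(*)$ for $i=0,\ldots,t-1$ shows that $\kappa_a$ ends with the entries $2t+1,\ldots,t+2$ in stacks $1,\ldots,t$ and nothing else in the stacks. So $\kappa_a$ lowers the height of stack $a$ by $1$ and leaves the other heights unchanged. In particular, the words $\kappa_a$ are distinct. Define
\[
w(\alpha,P)=\rho_{\alpha_r}\cdots\rho_{\alpha_1}\;\rho_t\;\kappa_{P_1}\cdots\kappa_{P_m}\;\varphi.
\]

\begin{lemma}\label{lem:rows}
The word $w(\alpha,P)$ is the stack word of a $t$-stack-sortable permutation if and only if $P$ is compatible with $\alpha$. The permutation then has length $(t+1)m+t$.
\end{lemma}

\begin{proof}
If $P$ does not match $\alpha$, then the height of some stack does not return to $0$. So assume that it matches. Give the value $(t+1)h$ to the cell assigned to $P_h$. Let $R_i$ list the values of the cells $(i,\alpha_i),\ldots,(i,1)$ in this order. For $0\leq h\leq m$, let $X_h$ list $(t+1)h+1,\ldots,(t+1)h+t$ in increasing order. Put
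\[
\sigma=R_r\cdots R_1\,X_0X_1\cdots X_m.
\]
Compatibility means that every $R_i$ is increasing.

Apply the moves $\rho_{\alpha_r}\cdots\rho_{\alpha_1}\rho_t$ to $\sigma$ without regard to their legality. Stack $c$ then holds the values of column $c$, increasing from top to bottom, covered by the $c^\text{th}$ largest entry of $X_0$. Let the sorter take over from this position.

While input remains, the sorter moves only the next input entry or a smaller entry. When it starts reading $X_h$, the smaller entries in the stacks are those of $X_{h-1}$ and the value $(t+1)h$, which lies in stack $P_h$. By induction on $h$, the sorter makes the moves $\kappa_{P_1}\cdots\kappa_{P_m}\varphi$.

The remaining input $X_1\cdots X_m$ is increasing. By Lemma~\ref{lem:sorter}, a stack that receives an increasing sequence also emits one, so the output is increasing. Thus, the moves $w(\alpha,P)$ sort $\sigma$, and they can sort no other permutation. It remains to decide whether the initial moves $\rho_{\alpha_r}\cdots\rho_{\alpha_1}\rho_t$ are the ones the sorter chooses.

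If they are, then each entry of $R_i$ but the last leaves stack $1$ before the next entry arrives, so $R_i$ is increasing by Lemma~\ref{lem:sorter}. Conversely, suppose every $R_i$ is increasing. While $R_i$ is read, its entry in column $c$ visits only stacks $c'\leq c$. This entry is at most the value of $(i,c')$, which is smaller than the values left in stack $c'$ by the rows read earlier. By $(*)$, the sorter makes the moves $\rho_{\alpha_i}$. In the same way, it reads $X_0$ with the moves $\rho_t$.
\end{proof}

\begin{example}
Let $t=2$ and $\alpha=(2,1)$. The word $P=211$ is compatible with $\alpha$ and gives the $2$-stack-sortable permutation $9\ 3\ 6\ 1\ 2\ 4\ 5\ 7\ 8\ 10\ 11$. The word $121$ is compatible with $(1,2)$ but not with $(2,1)$. We will use this difference to transmit one bit from $\alpha$ to $P$.
\end{example}

\begin{definition}
A \emph{$k$-scan} of a word $x\in\{0,1\}^N$ is a word $y$ over $[k]\times\{0,1\}$ with two properties. First, for each $j\in[k]$, the letters of $y$ with first coordinate $j$ spell $x$ in their second coordinates. Second, for $j<k$ and $i\in[N]$, the $i^\text{th}$ letter with first coordinate $j+1$ precedes the $i^\text{th}$ letter with first coordinate $j$.
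\end{definition}

We read the letter $(j,b)$ as saying that \emph{head $j$} has read the bit $b$. A scan is then a record of $k$ heads reading $x$ from left to right, with head $k$ in the lead and no overtaking.

\begin{proposition}\label{prop:scans}
Let $k\geq2$ and $t\geq2k$. From an automaton $\B$ over $[k]\times\{0,1\}$, one can construct in polynomial time an automaton $\A$ with $O(|\B|)$ states and the following property. For every $N$, if
\[
n=2k(2k+1)(t+1)N+t,
\]
then $W_t(n;\A)$ is the number of $k$-scans of words of length $N$ that $\B$ accepts.
\end{proposition}

\begin{proof}
Let
\[
\alpha^0=(1,2,3,4,\ldots,2k-1,2k),\qquad \alpha^1=(2,1,4,3,\ldots,2k,2k-1).
\]
For $j\in[k]$, write $p=2j-1$ and $q=2j$, and let
\[
P_j^0=p\,q\,p\,(q\,p)^{2k-2j},\qquad P_j^1=q\,p\,p\,(q\,p)^{2k-2j}.
\]
Form $\alpha(x)$ from a binary word $x$ by replacing each bit $b$ with $\alpha^b\alpha^{1-b}$. Form $P(y)$ from a word $y$ over $[k]\times\{0,1\}$ by replacing each letter $(j,b)$ with $P_j^bP_j^{1-b}$. We claim that $P(y)$ is compatible with $\alpha(x)$ if and only if $y$ is a $k$-scan of $x$.

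The word $P_j^b$ has as many letters $p$ and $q$ as $\alpha^0$ or $\alpha^1$ has cells in columns $p$ and $q$. Thus, $P(y)$ matches $\alpha(x)$ exactly when each head occurs $|x|$ times in $y$. In that case, the $i^\text{th}$ letter of head $j$ supplies columns $p$ and $q$ of the rows coming from $x_i$.

Consider the condition between columns $p$ and $q$ when $P_j^{b'}$ is assigned to $\alpha^b$. The rows of $\alpha^b$ that reach column $p$ are the two rows of lengths $p$ and $q$, followed by $2k-2j$ longer rows. The longer rows receive the factors $q\,p$ and satisfy the condition. If $b=0$, the first $q$ must precede the second $p$, which always happens. If $b=1$, it must precede the first $p$, which happens only when $b'=1$. The condition is therefore $b\leq b'$. Since each bit is accompanied by its complement, the conditions between columns $p$ and $q$ say that head $j$ spells $x$.

For $j<k$, the condition between columns $2j$ and $2j+1$ says that the $i^\text{th}$ letter of head $j+1$ precedes the $i^\text{th}$ letter of head $j$, for every $i$. This proves the claim.

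Let $\A$ accept the words $w(\alpha(x),P(y))$, where $x$ is arbitrary and $\B$ accepts $y$. Such words can be decoded from left to right with bounded memory. Indeed, each $\rho_\ell$ begins and ends with $1$ and has no factor $11$, while $\varphi$ and the words $\kappa_a$ do not begin with $1$. This lets us separate the rows and recognize the final $\rho_t$. After that, each $\kappa_a$ ends at its $t^\text{th}$ letter $1$, and $\varphi$ has no letter $1$. Finally, the words $P_j^bP_j^{1-b}$ form a prefix code. So $\A$ needs only a bounded buffer and the state of $\B$.

Since $\alpha(x)$ has $2k(2k+1)|x|$ cells, Lemma~\ref{lem:rows} completes the proof.
\end{proof}

We use two standard facts about $3$-CNF formulas. Counting their satisfying assignments is $\#\mathrm P$-complete \cite{Valiant}. Under the exponential time hypothesis, satisfiability of formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ \cite{IPZ}.

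\begin{theorem}\label{thm:lower}
Fix $t\geq4$. Computing $W_t(n;\A)$ from $n$, written in unary, and $\A$ is $\#\mathrm P$-complete. Under the exponential time hypothesis, one cannot even decide whether $W_t(n;\A)>0$ in time $2^{o(\sqrt n)}$. If $t\geq6$, one cannot do so in time $2^{o(n/\log n)}$. All of these statements hold for automata with $O(n)$ states.
\end{theorem}

\begin{proof}
Membership in $\#\mathrm P$ is clear. Take a formula with $m$ clauses of three literals each and $v\leq3m$ variables. In both constructions below, $\B$ forces the heads to move according to a fixed schedule. It remembers its place in the schedule and a bounded number of bits, so it has $O(N)$ states.

First let $k=2$ and $N=mv$, and divide $x$ into $m$ blocks of length $v$. Head $2$ reads the first block. Heads $2$ and $1$ then alternate until head $2$ has finished, and head $1$ reads the last block. During the alternation, $\B$ checks that each bit read by head $1$ equals the bit just read by head $2$. This says that all blocks are equal. While head $2$ reads block $i$, the automaton checks that this block, viewed as an assignment, satisfies clause $i$.

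The accepted scans correspond bijectively to the satisfying assignments. Proposition~\ref{prop:scans} gives an instance with $n=O(m^2)$, which proves $\#\mathrm P$-hardness and the first time bound.

Now let $t\geq6$ and $k=3$. We shorten $x$ by routing the data through a radix sort; related constructions occur in queue layouts of graph subdivisions \cite{DW}. Number the variables in binary using $d=\lceil\log_2v\rceil$ digits. Let $\Lambda_0$ list the $3m$ occurrences of variables clause by clause. Obtain $\Lambda_i$ from $\Lambda_{i-1}$ by listing first the occurrences whose $i^\text{th}$ least significant digit is $0$ and then the others, preserving the order within each group. In $\Lambda_d$, the occurrences of each variable are consecutive.

Let $x$ consist of blocks $0,\ldots,d$, where block $i$ assigns truth values to the occurrences in the order $\Lambda_i$. Head $3$ reads block $0$, and $\B$ checks the clauses. In round $i\in[d]$, head $3$ reads block $i$. Each time it reads an occurrence with digit $0$, head $2$ advances through block $i-1$ until it has read the same occurrence, and $\B$ checks that the two bits agree. When these occurrences are exhausted, head $2$ finishes block $i-1$. Head $1$ then does the same for the occurrences with digit $1$. After round $d$, heads $2$ and $1$ read block $d$ in turn, and $\B$ checks that all occurrences of each variable have the same value.

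No head overtakes another, and the accepted scans again correspond to the satisfying assignments. This time $n=O(m\log m)$, which proves the second time bound.
\end{proof}

The automaton in Theorem~\ref{thm:lower} is part of the input, whereas $W_t(n)$ depends only on $n$. We can remove this difference using the following theorem.

\begin{theorem}[Gottesman and Irani \cite{GI}]\label{thm:GI}
There are a finite set of colors, horizontal and vertical adjacency rules, and a color required at the four corners such that it is $\mathrm{NEXP}$-complete to decide, given $m$ in binary, whether the $m\times m$ grid has a valid coloring.
\end{theorem}

\begin{corollary}\label{cor:fixed}
For each $t\geq4$, there is a fixed automaton $\A$ such that $W_t(n;\A)$ cannot be computed in time polynomial in $n$ unless $\mathrm{EXP}=\mathrm{NEXP}$.
\end{corollary}

\begin{proof}
Write a colored grid row by row. Encode each square by a fixed number $c$ of bits, which give its color and two flags. One flag marks the end of a row, and the other marks the diagonal.

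We describe a fixed automaton $\B$ on $2$-scans. Head $2$ reads up to the first end-of-row flag, after which the heads alternate, reading one square at a time. The automaton checks that the two heads see end-of-row flags simultaneously, so all rows have the same length. It checks that the first row has a diagonal flag only in its first square, and that a later square has one exactly when its upper-left neighbor does. Head $2$ stops at the square with both flags, and head $1$ then reads the last row. These checks force a square grid. The adjacency rules and the corner colors of Theorem~\ref{thm:GI} can be checked at the same time with bounded memory.

The accepted scans of words of length $cm^2$ thus correspond to the valid colorings of the $m\times m$ grid. By Proposition~\ref{prop:scans}, their number is $W_t(n;\A)$ for a fixed $\A$ and an explicit $n=O(m^2)$. Time polynomial in $n$ is exponential in the number of binary digits of $m$.
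\end{proof}

\section{Future Work}

The main question left open is whether $W_4(n)$ can be computed in polynomial time. Corollary~\ref{cor:fixed} suggests that a positive answer would have to use a property of the unrestricted count that does not survive finite-state restrictions. Our results do not exclude this. Zhang's algorithm \cite{Zhang}, which works for every $t$ on a subfamily, shows how effective special structure can be. We also do not know whether $W_6(n)$ can be computed in time $2^{o(n)}$.

Our reductions constrain several of the Dyck words in a chain at once. In the fertility problem of Corollary~\ref{cor:fertility}, only the last word is prescribed. We expect the same threshold to appear there.

\begin{conjecture}
For each fixed $t\geq3$, computing $|s^{-t}(\pi)|$ from $\pi$ is $\#\mathrm P$-complete.
\end{conjecture}

Finally, Proposition~\ref{prop:machine} encodes $4$-stack-sortable and $5$-stack-sortable permutations as labeled planar maps. It would be worthwhile to turn this encoding into a practical algorithm, or to use it to estimate the growth rates of $W_4(n)$ and $W_5(n)$.

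\end{document}
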